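\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Po}{\mathrm{Po}}
\DeclareMathOperator{\p}{\mathbb{P}}
\DeclareMathOperator{\e}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{Cov}
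\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[Isolated edges and 2-stars: a short proof]{A short proof of the normal
approximation for isolated edges and isolated 2-stars in random graphs with
given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the numbers of isolated edges, isolated 2-stars, self-loops and double
edges in the configuration model. Imai recently proved explicit error bounds for
(i) the joint normal-Poisson approximation of these four counts and (ii) the
normal approximation of the first two in the uniform simple graph. We give a
short proof of all of these bounds, with constants that are never larger. It
rests on two exact identities, one from joining two leaves and one from moving
the centre of a 2-star. They reduce the variance term in Stein's method to the
variances of four quadratic polynomials in the two tree counts.
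\end{abstract}

\maketitle

\section{Introduction}

The \emph{configuration model} of Bollob\'as \cite{B80} builds a random
multigraph with prescribed degrees by pairing half-edges at random. Fix degrees
$d_1,\dots,d_n\ge0$ with even sum $N$, and attach $d_i$ half-edges to the vertex
$v_i$. A \emph{configuration} $\om$ is a perfect matching of the $N$ half-edges,
and each of its pairs is read as an edge. We choose $\om$ uniformly. Every simple
graph with these degrees comes from $\prod_id_i!$ configurations, so conditioning
on simplicity gives the \emph{uniform simple graph}.

\medskip
We are interested in four functions of $\om$:
\begin{align*}
X&=\text{the number of isolated edges},& S&=\text{the number of self-loops},\\
Y&=\text{the number of isolated 2-stars},& M&=\text{the number of double edges}.
\end{align*}
An isolated 2-star is a component that is a path with two edges, and a double
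edge is an unordered pair of parallel edges between two distinct vertices. Put
\[
\xi=(\xi_1,\xi_2)=(X,Y),\qquad W=\frac{\xi-\e\xi}{\sqrt n},\qquad V=(V_1,V_2)=(S,M).
\]
The multigraph is simple exactly when $V=0$.

\medskip
Poisson approximation for $V$ goes back to \cite{B80}; see \cite{J09} for general
degree sequences and \cite{AHH19} for error bounds. Barbour and R\"ollin
\cite{BR19} obtained normal approximation for local statistics of the
unconditioned model. Janson \cite{J20} proved by the method of moments that tree
counts are asymptotically normal in the uniform simple graph too. The work closest
to ours is that of Imai \cite{I26}. His main theorem \cite[Theorem 4.6]{I26} gives
finite sample bounds for the laws of $(W,V)$ and of $W$ given $V=0$, and for
$\p(V=0)$. A second bound for the conditional law is \cite[Theorem 4.16]{I26}.

\medskip
In this paper we reprove both theorems at full strength (Theorem \ref{main} and
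Remark \ref{compare}), without using any result of \cite{I26}. The proof is shorter
for three reasons.

First, and most importantly, we avoid the variance estimate
\cite[Proposition 4.11]{I26}, whose proof classifies the ways in which four trees
can intersect and be created by switchings. We use two moves: join two leaves, or
take out the centre of a 2-star and reinsert it elsewhere. Each move gives an exact
identity, and the rates at which it changes $(X,Y)$ are polynomials in $(X,Y)$
alone. The variance term is then bounded through $\Var X$ and $\Var Y$, which the
same identities supply.

Second, we need no joint Stein equation. We replace $V$ by a Poisson vector with
$W$ as a parameter, and then replace $W$ by a normal vector. Done in this order,
the two steps retain the ``magic factor'' in the cross term.

Third, the covariances of self-loops and double edges are bounded by a union bound
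over vertices, in place of an exact enumeration.

\medskip
The tools themselves are known. Combining separate normal and Poisson estimates by
the triangle inequality is the strategy of Bourguin and Peccati \cite{BP14}. The
Stein solutions are those of \cite{B88,B90,G91}, the Poisson ones being estimated
as in \cite[Chapter 10]{BHJ92} and \cite[Section 2]{I26}. Forcing a set of pairs is
the size-bias coupling of \cite{AHH19}, and we use it as in \cite{BHJ92,GR96}.
Suppressing vertices of degree 2 is a standard device in graph enumeration; see,
e.g., \cite{KSW13}. From \cite{I26} we take the idea of multiplying the normal Stein
equation by $1_{V=0}$, and our bound \eqref{cross} is essentially the computation
behind \cite[Proposition 4.13]{I26}. What we add is the closed pair of identities in
Section \ref{moves} and its use.

\subsection{Organization}
Section \ref{stein} solves the two Stein equations. Section \ref{couplings} defines
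the couplings and proves the identities. Section \ref{results} states and proves the
main theorem, and Section \ref{conclusion} contains closing comments. Appendix
\ref{estimates} proves two elementary estimates used in Section \ref{results}, and
Appendix \ref{constants} compares our constants with those of \cite{I26}.

\subsection{Notation and conventions}
We write $a\wedge b$ and $a\vee b$ for minimum and maximum, $\log^+=0\vee\log$,
$(d)_r=d(d-1)\cdots(d-r+1)$ and $\sd=\sqrt{\Var}$. The Euclidean, $\ell^1$ and
supremum norms are $|\cdot|$, $|\cdot|_1$ and $\|\cdot\|$. The number of vertices of
degree $k$ is $n_k$. A \emph{leaf} is a vertex of degree 1, or its half-edge.

The test functions are those of \cite{BP14,I26}. The class $\mC_3$ consists of the
bounded $C^3$ functions $g:\R^2\to\R$ with Lipschitz constant
$|g|_{\mathrm{Lip}}\le1$ whose second and third partial derivatives are bounded by
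1. The class $\mH_3$ consists of the functions $h:\R^2\times\Z_+^2\to[-1,1]$ with
$h(\cdot,y)\in\mC_3$ for every $y$. With $e_1,e_2$ the unit vectors, we set
$\De_kh(x,y)=h(x,y+e_k)-h(x,y)$.

\section{Stein's method for normal and Poisson approximation}\label{stein}

Let $Z\sim\mathcal N_2(0,\Sigma)$, where $\Sigma=(\sigma_{jk})$ may be singular. Let
$\Pi\sim\Po(\la_1)\times\Po(\la_2)$ with $\la_1,\la_2>0$. Both lemmas below are
standard, and we prove them in order to fix the constants.

\begin{lem}\label{normal}
For each $g\in\mC_3$ there is a $C^3$ function $f$ such that
\begin{equation}\label{normaleq}
g(x)-\e g(Z)=\sum_{j,k}\sigma_{jk}\partial_{jk}f(x)-\sum_jx_j\partial_jf(x),
\end{equation}
and whose partial derivatives of order $r$ are bounded by $1/r$ for $r=1,2,3$.
\end{lem}

\begin{proof}
Put $g_t(x)=\e g(\sqrt t\,x+\sqrt{1-t}\,Z)$ and
$f=-\int_0^1(g_t-\e g(Z))\,dt/(2t)$. The integral converges because
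$|g_t(x)-\e g(Z)|\le\sqrt t\,|x|+t\e|Z|$. Derivatives of order $r$ of $g_t$ are
bounded by $t^{r/2}$, and $\int_0^1t^{r/2}\,dt/(2t)=1/r$. Gaussian integration by
parts gives
$2t\,\partial_tg_t=\sum_jx_j\partial_jg_t-\sum_{j,k}\sigma_{jk}\partial_{jk}g_t$.
Divide by $2t$ and integrate to get \eqref{normaleq}.
\end{proof}

Write $\la_+=\la_1+\la_2$, $\la_*=\la_1\wedge\la_2$ and
\begin{equation}\label{factors}
a_1=2\wedge\sqrt{\frac8{e\la_*}},\quad
b_1=2\wedge\frac{4+4\log^+(e\la_*)}{e\la_*},\quad
a_0=\frac{1-e^{-\la_+}}{\la_+},\quad b_0=\frac12\wedge a_0.
\end{equation}

\begin{lem}\label{poisson}
For each $h\in\mH_3$ there are functions $u_1,u_2$ on $\R^2\times\Z_+^2$ such that
\begin{gather}
\e h(x,\Pi)-h(x,y)=\sum_k\big[\la_ku_k(x,y)-y_ku_k(x,y-e_k)\big],\label{poissoneq}\\
|u_k(x,y)-u_k(x',y')|\le a|x-x'|+b|y-y'|_1,\label{poissonlip}
\end{gather}
with $(a,b)=(a_1,b_1)$. Terms with $y_k=0$ as a factor are read as zero. If
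$h(x,y)=g(x)1_{y=0}$, we may take $(a,b)=(a_0|g|_{\mathrm{Lip}},b_0)$.
\end{lem}

\begin{proof}
Regard $y$ as $y_1$ items of type 1 and $y_2$ items of type 2. Keep each item
independently with probability $1-t$, and let $B_{y,t}$ count the kept items by type.
Let $\Pi_t\sim\Po(t\la_1)\times\Po(t\la_2)$ be independent of $B_{y,t}$, and put
$Q_th(x,y)=\e h(x,B_{y,t}+\Pi_t)$. Conditioning on one item gives
$\De_jQ_t=(1-t)Q_t\De_j$. Differentiating in the Poisson means and in the retention
probability of each item gives
\[
\partial_tQ_th(x,y)=\sum_k\big[\la_kQ_t\De_kh(x,y)-y_kQ_t\De_kh(x,y-e_k)\big].
\]
So \eqref{poissoneq} holds with $u_k=\int_0^1Q_t\De_kh\,dt$, and
$\De_ju_k=\int_0^1(1-t)Q_t\De_j\De_kh\,dt$.

If $P\sim\Po(\theta)$, then $\max_i\p(P=i)\le(2e\theta)^{-1/2}$
\cite[Proposition A.2.7]{BHJ92}. By unimodality, every bounded $v$ therefore satisfies
\begin{equation}\label{smooth}
|\e v(P+1)-\e v(P)|\le2\|v\|\max_i\p(P=i)\le2\|v\|\big(1\wedge(2e\theta)^{-1/2}\big).
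\end{equation}
We apply \eqref{smooth} to $h(x,\cdot)-h(x',\cdot)$, which is bounded by $|x-x'|$. This
shows that $u_k$ is Lipschitz in $x$ with constant
$2\int_0^1(1\wedge(2et\la_*)^{-1/2})\,dt\le a_1$. Next, split $\Pi_t$ into two
independent Poisson vectors with equal means, and use \eqref{smooth} on one of them
for each difference. This gives
\[
\|\De_ju_k\|\le4\int_0^1(1-t)\big(1\wedge(et\la_*)^{-1}\big)\,dt\le b_1.
\]
Finally, if $h=g(x)1_{y=0}$, then $\De_kh=-h$. Since
$0\le Q_t1_{y=0}\le e^{-t\la_+}$, the two constants become
$|g|_{\mathrm{Lip}}\int_0^1e^{-t\la_+}dt=a_0|g|_{\mathrm{Lip}}$ and
$\int_0^1(1-t)e^{-t\la_+}dt\le b_0$.
\end{proof}

\section{Couplings via switching and subdivision}\label{couplings}

From now on we assume that $N\ge8$ and $n_0+n_1\le n-2$. In particular, $n_1\le N-4$.

A \emph{pattern} $\al$ is a set of $|\al|$ disjoint pairs of half-edges. Put
$I_\al=1_{\al\subset\om}$. Then $p_\al=\e I_\al$ equals $P_{|\al|}$, where
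\[
P_r=\frac1{(N-1)(N-3)\cdots(N-2r+1)}.
\]
Two patterns are \emph{compatible} if their union is a pattern. Let
$\Ga_{11},\Ga_{12},\Ga_{21},\Ga_{22}$ be the sets of patterns that form an isolated
edge, an isolated 2-star, a self-loop and a double edge, respectively. Then $X,Y,S,M$
are the sums of $I_\al$ over these sets, and
\[
|\Ga_{11}|=\frac{(n_1)_2}2,\quad|\Ga_{12}|=(n_1)_2n_2,\quad
|\Ga_{21}|=\sum_i\frac{(d_i)_2}2,\quad|\Ga_{22}|=\sum_{i<j}\frac{(d_i)_2(d_j)_2}2.
\]
Put $\Ga_1=\Ga_{11}\cup\Ga_{12}$ and $\Ga_2=\Ga_{21}\cup\Ga_{22}$.

\subsection{Forcing a pattern}
Let $s\ne t$ be half-edges with partners $s',t'$ in $\om$. Define $T_{st}\om$ by
replacing the pairs $ss',tt'$ with $st,s't'$; if $st\in\om$ already, put
$T_{st}\om=\om$. For a pattern $\al$, let $T_\al$ be the composition of the maps
$T_{st}$, $st\in\al$, in some fixed order.

\begin{lem}\label{force}
For patterns $\al,\be$ and any function $F$ of the configuration,
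\[
\e[I_\al F]=p_\al\e[F\circ T_\al],\qquad
p_\al\e|I_\be\circ T_\al-I_\be|=|\cov(I_\al,I_\be)|.
\]
\end{lem}

\begin{proof}
Let $\gamma$ be a pattern that avoids $s$ and $t$. Then $T_{st}$ maps the
configurations containing $\gamma$ onto those containing $\gamma\cup\{st\}$. Each image
has $N-2|\gamma|-1$ preimages, one for each choice of $s'$. By induction, $T_\al\om$ is
uniform among the configurations containing $\al$, which is the first claim.

The map $T_\al$ removes only pairs that are incompatible with $\al$. Hence
$I_\be\circ T_\al\ge I_\be$ if $\al$ and $\be$ are compatible, and $I_\be\circ T_\al=0$
otherwise. In either case $I_\be\circ T_\al-I_\be$ has constant sign, so the second
claim follows from the first.
\end{proof}

\subsection{Two exact identities}\label{moves}
For a vertex $w$ of degree 2, let $\om/w$ be the configuration obtained by deleting $w$
and pairing the two partners of its half-edges. If $w$ carries a self-loop, we just
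delete it. Given $\om/w$, there are $N-1$ possibilities for $\om$: either $w$ carries a
self-loop, or it subdivides one of the $(N-2)/2$ pairs in one of two orientations.

We define two kinds of weighted \emph{moves} $\om\to\om'$.
\begin{itemize}
\item An \emph{A-move} has weight $1/(N-1)$. There is one for each pair of leaves $st$,
and it leads to $\om'=T_{st}\om$.
\item A \emph{B-move} has weight $1/(N-3)$. There is one for each centre $w$ of an
isolated 2-star of $\om$ and each $\om'$ with $\om'/w=\om/w$.
\end{itemize}
Let $\sA F(\om)$ be the weighted sum of $F(\om')-F(\om)$ over the A-moves from $\om$, and
define $\sB F(\om)$ likewise with B-moves. Put
\[
\kappa=\frac{2n_2}{N-3},\qquad\sD_1=\sA,\qquad\sD_2=\kappa\sA-\sB.
\]

\begin{prp}\label{identities}
For $j=1,2$ and any function $F$ of the configuration,
\[
\e[(\xi_j-\e\xi_j)F]=\e[\sD_jF].
\]
\end{prp}

\begin{proof}
For $j=1$, sum the first identity of Lemma \ref{force} over $\al\in\Ga_{11}$.

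For $j=2$, fix $w$ of degree 2. Let $J_w$ indicate that $w$ is the centre of an isolated
2-star, and write $\om'\sim\om$ if $\om'/w=\om/w$. The configuration $\om/w$ has $X+J_w$
isolated edges, and $J_w(\om')=1$ exactly when $w$ subdivides one of them. Thus
$\sum_{\om'\sim\om}J_w(\om')=2(X+J_w)$. Since $\sim$ is symmetric and $\om$ is uniform,
\[
\e\Big[J_w(\om)\sum_{\om'\sim\om}F(\om')\Big]
=\e\Big[F(\om)\sum_{\om'\sim\om}J_w(\om')\Big]=2\e[(X+J_w)F].
\]
Subtract $(N-1)\e[J_wF]$, sum over $w$ and divide by $N-3$. The result is
\[
\e[\sB F]=\e[(\kappa X-Y)F].
\]
Taking $F=1$ shows that $\e Y=\kappa\e X$. Hence
$Y-\e Y=\kappa(X-\e X)-(\kappa X-Y)$, and the claim follows.
\end{proof}

\begin{prp}\label{closed}
Every move changes $(X,Y)$ by $(0,0)$, $(1,0)$, $(1,-1)$ or $(1,-2)$. Moreover, with
$\ell=n_1-2X$,
\begin{equation}\label{poly}
\begin{aligned}
\sA X&=\frac{\ell(\ell-1)}{2(N-1)},&\qquad\sA Y&=-\frac{Y(2\ell-3)}{N-1},\\
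\sB X&=Y\Big(1-\frac{2X}{N-3}\Big),&\sB Y&=-\sB X-\frac{4Y(Y-1)}{N-3}.
\end{aligned}
\end{equation}
\end{prp}

\begin{proof}
Consider an A-move. If $s$ or $t$ lies in an isolated edge, then $T_{st}$ at most
interchanges two leaves, and $(X,Y)$ is unchanged. Otherwise $s$ and $t$ are among the
other $\ell$ leaves. The new pair $st$ is then an isolated edge. The new pair $s't'$
contains no leaf, so it lies in no isolated edge or 2-star. Thus $X$ grows by 1, and $Y$
drops by the number of isolated 2-stars that contain $s$ or $t$. There are $\binom\ell2$
such moves, and each isolated 2-star is destroyed by $2(\ell-2)+1$ of them.

Consider the B-moves for a given centre $w$. The configuration $\om/w$ has $X+1$ isolated
edges and $Y-1$ isolated 2-stars. Of the $N-1$ ways to reinsert $w$, exactly $2(X+1)$
subdivide an isolated edge, and these restore $(X,Y)$. Exactly $4(Y-1)$ subdivide an edge
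of an isolated 2-star, and these give $(X+1,Y-2)$. All the others give $(X+1,Y-1)$.
Summing over the $Y$ centres completes the proof.
\end{proof}

\section{Approximation in the configuration model}\label{results}

\subsection{Main results}
Take $\Sigma=\cov(W)$ and $(\la_1,\la_2)=(\la^S,\la^M)$ in Section \ref{stein}, where
\[
\la^S=\e S=\frac{\sum_i(d_i)_2}{2(N-1)},\qquad
\la^M=\e M=\frac{\sum_{i<j}(d_i)_2(d_j)_2}{2(N-1)(N-3)}.
\]
Both means are positive. Let $Z$, $\Pi$ and $\om$ be independent, and let
$a_0,a_1,b_0,b_1$ be as in \eqref{factors}.

\begin{thm}\label{main}
Suppose that $N\ge8$ and $n_0+n_1\le n-2$, and let
$c\ge(n_1\vee n_2)/(n\wedge(N-7))$. Define
\begin{gather*}
\nu=\frac{\sum_i(d_i)_2}{N-7},\qquad\mu=\frac{\sum_i(d_i)_3}{N-7},\qquad
\delta=\frac{\mu^2+(1+\nu)^2(\nu^2+2\mu+2\la^S)}{2(N-1)},\\
K=\tfrac14c+4c^2+10c^3+6c^4+3c^5,\qquad
C'=(c^2+6c^3)\la^S+(2c^2+8c^3)\la^M+c^3.
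\end{gather*}
\begin{itemize}
\item[\emph{a.}] \emph{(Joint approximation.)} For every $h\in\mH_3$,
\[
|\e h(W,V)-\e h(Z,\Pi)|\le\frac{K+a_1C'}{\sqrt n}+b_1\delta.
\]
\item[\emph{b.}] \emph{(Simplicity.)} $|\p(V=0)-e^{-\la_+}|\le b_0\delta$.
\item[\emph{c.}] \emph{(Uniform simple graph.)} If $L=e^{-\la_+}-b_0\delta>0$, then for
every $g\in\mC_3$ with $\|g\|\le1$,
\[
|\e[g(W)\mid V=0]-\e g(Z)|\le\frac1L\Big[\frac{K+a_0C'}{\sqrt n}+2b_0\delta\Big].
\]
\item[\emph{d.}] \emph{(Uniform simple graph, second bound.)} Under the assumptions of
\emph{(c)},
\[
|\e[g(W)\mid V=0]-\e g(Z)|\le\frac{K+C'}{L\sqrt n}.
\]
\end{itemize}
\end{thm}

\begin{rem}\label{compare}
Parts (a)--(c) contain \cite[Theorem 4.6]{I26}, and part (d) contains
\cite[Theorem 4.16]{I26}. Those theorems assume that $n\wedge N>15$, $n_1\ge1$,
$n_0+n_1\le n-2$ and $c\ge(n_1\vee n_2)/((n\wedge N)-15)$, which implies our hypotheses.
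Their bounds are obtained from ours by the following replacements.
\begin{enumerate}
\item $K/\sqrt n$ becomes $C(c)/\sqrt{(n\wedge N)-1}$.
\item $\delta$ becomes $\De_{\mathrm{simple}}$, also inside $L$.
\item The coefficients $a_1$ and $a_0$ of $C'$ become
$2\wedge\frac{3\pi}{2\sqrt2}(e\la_*)^{-1/2}$ and $1\wedge\frac32a_0$.
\end{enumerate}
The third replacement weakens the bounds because $\sqrt8<3\pi/(2\sqrt2)$ and $a_0\le1$.
Appendix \ref{constants} recalls $C(c)$ and $\De_{\mathrm{simple}}$ and checks that
$K\le C(c)$ and $\delta\le\De_{\mathrm{simple}}$.
\end{rem}

\subsection{Computing the bound}
We need two estimates, which are proved in Appendix \ref{estimates}. Let
$\varepsilon_A$ be the expected total weight of the A-moves from $\om$ that change
$1_{V=0}$, and define $\varepsilon_B$ likewise for B-moves.

\begin{prp}\label{covariances}
Under the assumptions of Theorem \ref{main},
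\begin{align}
\sum_{\al\in\Ga_1}\sum_{\be\in\Ga_2}|\cov(I_\al,I_\be)|&\le C',\label{cross}\\
(1+\kappa)\varepsilon_A+\varepsilon_B&\le C',\label{eps}\\
\sum_{\be\in\Ga_2}p_\be^2+\sum_{\al,\be\in\Ga_2,\ \al\ne\be}|\cov(I_\al,I_\be)|
&\le\delta.\label{loops}
\end{align}
\end{prp}

\begin{prp}\label{variances}
Under the assumptions of Theorem \ref{main},
\[
\frac1{2\sqrt n}\sum_{j,k}\sd(\sD_j\xi_k)
+\frac3{2n}\big((1+\kappa)\e[\sA X]+\e[\sB X]\big)\le K.
\]
\end{prp}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Replacing $V$ by $\Pi$}. Let $h\in\mH_3$, and take $u_k,a,b$ from Lemma
\ref{poisson}. By \eqref{poissoneq} and Lemma \ref{force},
\[
\e h(W,\Pi)-\e h(W,V)=\sum_k\sum_{\be\in\Ga_{2k}}p_\be
\e\big[u_k(W,V)-u_k(W\circ T_\be,V\circ T_\be-e_k)\big].
\]
For $\be\in\Ga_{2k}$ we have $I_\be\circ T_\be=1$, and so
\begin{align*}
|W\circ T_\be-W|&\le n^{-1/2}\sum_{\al\in\Ga_1}|I_\al\circ T_\be-I_\al|,\\
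|V\circ T_\be-e_k-V|_1&\le I_\be+\sum_{\al\in\Ga_2\setminus\{\be\}}|I_\al\circ T_\be-I_\al|.
\end{align*}
Now \eqref{poissonlip}, Lemma \ref{force}, \eqref{cross} and \eqref{loops} give
\begin{equation}\label{step1}
|\e h(W,V)-\e h(W,\Pi)|\le\frac{aC'}{\sqrt n}+b\delta.
\end{equation}

\medskip
\underline{Replacing $W$ by $Z$}. Let $g\in\mC_3$, and take $f$ from Lemma \ref{normal}.
Let $\varphi$ be either the constant 1 or $1_{V=0}$, and put
$F_j=\varphi\,\partial_jf(W)$. Proposition \ref{identities} gives
$\e[W_jF_j]=n^{-1/2}\e[\sD_jF_j]$ and $n\sigma_{jk}=\e[\sD_j\xi_k]$. So by
\eqref{normaleq},
\begin{equation}\label{steinexp}
\e[\varphi\,(g(W)-\e g(Z))]=\frac1n\sum_{j,k}\e[\sD_j\xi_k]\,
\e[\varphi\,\partial_{jk}f(W)]-\frac1{\sqrt n}\sum_j\e[\sD_jF_j].
\end{equation}
Consider a move $\om\to\om'$, and mark values at $\om'$ with a prime. By Proposition
\ref{closed}, $|\xi'-\xi|_1\le3(X'-X)$ and $X'-X\in\{0,1\}$. Write
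\[
F_j'-F_j=(\varphi'-\varphi)\partial_jf(W')+\varphi\big(\partial_jf(W')-\partial_jf(W)\big).
\]
The first and third derivatives of $f$ are bounded by 1 and $1/3$, so Taylor's formula
yields
\[
\Big|F_j'-F_j-\frac\varphi{\sqrt n}\sum_k(\xi_k'-\xi_k)\partial_{jk}f(W)\Big|
\le|\varphi'-\varphi|+\frac3{2n}(X'-X).
\]
We sum this over the moves with their weights and substitute in \eqref{steinexp}. The
A-moves enter $\sD_1$ and $\sD_2$ with total coefficient $1+\kappa$. Since
$\|\partial_{jk}f\|\le1/2$, the absolute value of \eqref{steinexp} is at most
\[
\frac1{2n}\sum_{j,k}\sd(\sD_j\xi_k)+\frac3{2n^{3/2}}\big((1+\kappa)\e[\sA X]+\e[\sB X]\big)
+\frac{(1+\kappa)\varepsilon_A+\varepsilon_B}{\sqrt n},
\]
and the last term is absent when $\varphi=1$. By Proposition \ref{variances} and
\eqref{eps},
\begin{align}
|\e g(W)-\e g(Z)|&\le K/\sqrt n,\label{step2}\\
|\e[g(W)1_{V=0}]-\p(V=0)\e g(Z)|&\le(K+C')/\sqrt n.\label{step3}
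\end{align}

\medskip
\underline{Conclusion}. For (a), apply \eqref{step2} to $h(\cdot,y)$, average over the
law of $\Pi$, and add \eqref{step1}. Part (b) is \eqref{step1} for $h=1_{y=0}$, in which
case $a=0$ and $b=b_0$. It follows that $\p(V=0)\ge L$, so \eqref{step3} gives (d). For
(c), bound the left-hand side of \eqref{step3} by
\[
\big|\e[g(W)1_{V=0}]-e^{-\la_+}\e g(W)\big|+|\e g(W)-\e g(Z)|+|e^{-\la_+}-\p(V=0)|.
\]
Apply \eqref{step1} with $h=g(x)1_{y=0}$ to the first term, \eqref{step2} to the second
and (b) to the third. Then divide by $\p(V=0)$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

The choice of moves is what keeps the proof short. Creating an isolated edge, but
dismantling an isolated 2-star, makes the right-hand sides of \eqref{poly} depend on
nothing except $X$ and $Y$. We have not tried to find such a closed system for larger
trees, a case left open in \cite[Section 5]{I26}. Nor do we reprove the abstract bound
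for sums of indicators in \cite[Theorem 3.1]{I26}, since the results on the
configuration model do not need it.

\appendix

\section{Proofs for Section \ref{results}}\label{estimates}

Put $m=n_1\vee n_2$ and $q=N-7$, so that $m\le c(n\wedge q)$. Then
\begin{equation}\label{means}
\kappa\le2c,\qquad\e X\le\frac{m^2}{2q}\le\frac{nc^2}2,\qquad
\e Y\le\frac{m^3}{q^2}\le c^3(n\wedge q).
\end{equation}

\subsection{Proof of Proposition \ref{covariances}}
Let $\Lambda=\la^S+2\la^M=\sum_{\be\in\Ga_2}|\be|p_\be$, and note that
$C'=(c^2+4c^3)\Lambda+c^3(1+2\la^S)$. We use two facts.

First, suppose that $\al$ and $\be$ share no half-edge, and that $|\al|=r\le2$ and
$|\be|=r'\le2$. Then $\e[I_\al I_\be]=P_{r+r'}\le q^{-r}p_\be$ and
\begin{equation}\label{disjoint}
0\le\cov(I_\al,I_\be)=P_{r+r'}\Big(1-\prod_{i=1}^r\Big(1-\frac{2r'}{N-2i+1}\Big)\Big)
\le\frac{2rr'}{q^{r+1}}\,p_\be.
\end{equation}

Second, fix two half-edges at one vertex. The members of $\Ga_2$ that use both are one
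self-loop and at most $\sum_j(d_j)_2$ double edges. Their probabilities sum to at most
\begin{equation}\label{local}
P_1+P_2\sum_j(d_j)_2\le\frac{1+\nu}{N-1}\wedge\frac{1+2\la^S}q.
\end{equation}

\medskip
\underline{Proof of \eqref{cross}}. By \eqref{disjoint}, the pairs $(\al,\be)$ with no
common half-edge contribute at most $(m^2/2)\cdot2\Lambda/q^2\le c^2\Lambda$ for
$\al\in\Ga_{11}$, and at most $m^3\cdot4\Lambda/q^3\le4c^3\Lambda$ for $\al\in\Ga_{12}$.
A member of $\Ga_2$ contains no leaf. So if $\al$ and $\be$ share a half-edge, then $\al$
is a 2-star, $\be$ uses both half-edges of its centre, and the two are incompatible. In
that case $|\cov(I_\al,I_\be)|=p_\al p_\be$. By \eqref{local} and \eqref{means}, these
pairs contribute at most $(1+2\la^S)\e Y/q\le c^3(1+2\la^S)$.

\medskip
\underline{Proof of \eqref{eps}}. A move that changes $1_{V=0}$ changes some $I_\be$ with
$\be\in\Ga_2$. By Lemma \ref{force} and the preceding paragraph,
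\[
\varepsilon_A\le\sum_{\al\in\Ga_{11}}\sum_{\be\in\Ga_2}|\cov(I_\al,I_\be)|\le c^2\Lambda.
\]
A B-move changes $V$ only if $w$ receives a self-loop, or subdivides a pair that belongs
to a self-loop or a double edge. There are at most $1+2(S+2M)$ such moves for each centre
$w$. We have just seen that $\al\in\Ga_{12}$ and $\be\in\Ga_2$ are incompatible if they
share a half-edge, so $\e[YI_\be]\le m^3q^{-2}p_\be$. Therefore
\[
\varepsilon_B\le\frac{\e[Y(1+2S+4M)]}{N-3}\le c^3(1+2\Lambda).
\]
In total, $(1+\kappa)\varepsilon_A+\varepsilon_B\le(c^2+4c^3)\Lambda+c^3\le C'$.

\medskip
\underline{Proof of \eqref{loops}}. We divide the ordered pairs $(\al,\be)\in\Ga_2^2$ into
three classes.

(i) \emph{No common half-edge.} We have $|\Ga_{21}|=q\nu/2$ and
$|\Ga_{22}|\le q^2\nu^2/4$, so $\sum_{\al\in\Ga_2}|\al|q^{-|\al|}\le(\nu+\nu^2)/2$. Also
$p_\be\le q^{1-|\be|}/(N-1)$. By \eqref{disjoint}, this class contributes at most
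$\nu^2(1+\nu)^2/(2(N-1))$.

(ii) \emph{Distinct and compatible, with a common half-edge.} Then $\al$ and $\be$ are two
double edges inside a triple edge, and $0\le\cov(I_\al,I_\be)\le P_3$. There are
$\sum_{i<j}(d_i)_3(d_j)_3\le q^2\mu^2/2$ such pairs, so they contribute at most
$\mu^2/(2(N-1))$.

(iii) \emph{Equal or incompatible.} Each such pair contributes $p_\al p_\be$. At some
vertex $v_i$, the patterns $\al$ and $\be$ use two intersecting 2-sets of half-edges. The
number of ordered pairs of intersecting 2-sets, summed over the vertices, is
\[
\sum_i\Big((d_i)_3+\frac{(d_i)_2}2\Big)\le(N-1)(\mu+\la^S).
\]
By \eqref{local}, this class contributes at most $(\mu+\la^S)(1+\nu)^2/(N-1)$.

The three bounds add up to $\delta$.\qed

\subsection{Proof of Proposition \ref{variances}}
If $n_1\le1$, all four polynomials in \eqref{poly} vanish, so assume that $n_1\ge2$. We
have $0\le\ell\le n_1$, $Y\le n_1/2$ and $2X\le N-3$, and $\ell\ge2$ whenever $Y\ge1$. So
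\eqref{poly} shows that
\begin{equation}\label{signs}
\sA X\le\e X,\qquad\sA Y\le0,\qquad\sB X\le Y,\qquad-\sB Y\le(1+2c)Y.
\end{equation}
By Proposition \ref{identities}, $\Var X=\e[\sA X]\le\e X$ and
$\Var Y=\e[\kappa\sA Y-\sB Y]\le(1+2c)\e Y$. Since $c+2c^2\le(\frac14+\frac32c)^2$, it
follows from \eqref{means} that
\begin{equation}\label{sds}
\sd(X)\le\tfrac34c\sqrt n,\qquad\sd(Y)\le c\big(\tfrac14+\tfrac32c\big)\sqrt n.
\end{equation}
For bounded random variables, the decomposition $UU'=(U-\e U)U'+(\e U)U'$ gives
\[
\sd(UU')\le\|U'\|\sd(U)+|\e U|\sd(U').
\]
We apply this to the four products in \eqref{poly}, with $U=\ell$ in the first and $U=Y$
in the others. We use $|\ell-1|\le n_1$, $|2\ell-3|\le2n_1$ and $|Y-1|\le n_1/2$. We also
use $\e Y\le c^3q$ in the second and third products, and $\e Y\le n_1/2$ in the fourth.
This gives
\begin{align*}
\sd(\sA X)&\le2c\sd(X),&\sd(\sA Y)&\le2c\sd(Y)+4c^3\sd(X),\\
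\sd(\sB X)&\le\sd(Y)+2c^3\sd(X),&\sd(\sB Y)&\le\sd(\sB X)+4c\sd(Y).
\end{align*}
Together with $\kappa\le2c$ and \eqref{sds}, we obtain
\begin{align*}
\frac12\sum_{j,k}\sd(\sD_j\xi_k)
&\le\frac{1+2c}2\big(\sd(\sA X)+\sd(\sA Y)\big)+\frac12\big(\sd(\sB X)+\sd(\sB Y)\big)\\
&\le(c+2c^2+4c^3+4c^4)\sd(X)+(1+3c+2c^2)\sd(Y)\\
&\le\big(\tfrac14c+3c^2+\tfrac{13}2c^3+6c^4+3c^5\big)\sqrt n.
\end{align*}
By \eqref{signs} and \eqref{means}, the remaining term in the proposition is at most
\[
\tfrac32\big(\tfrac12(1+2c)c^2+c^3\big)=\tfrac34c^2+3c^3.
\]
The two polynomials add up to at most $K$.\qed

\section{Comparison of the constants}\label{constants}

This appendix is needed only for Remark \ref{compare}. In our notation, the constants of
\cite[Theorem 4.6]{I26} are
\[
\De_{\mathrm{simple}}=
\frac{7\nu^4+\mu^2+4\mu\nu^2+8\nu^3+4\mu\nu+2\mu+4\nu^2+2\la^S}{2(N-1)}
+\frac{6\mu^2+8\mu\nu+\nu^2+4\la^M}{4(N-1)(N-3)}
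\]
and $C(c)=\frac c2(R_1+R_2+R_3+R_4)+\frac43c^2+6c^3$, where $R_i\ge0$ and
\begin{align*}
R_1^2&=3(\tfrac12+\tfrac32c^2+4c^3+\tfrac72c^4+2c^6),\\
R_2^2&=2(2c^3+5c^4+68c^5+72c^6+72c^8),\\
R_3^2&=2(2c^3+8c^4+4c^5+56c^6+72c^8),\\
R_4^2&=3(c+24c^4+64c^5+328c^6+256c^7+872c^8+2048c^{10}).
\end{align*}

Since $2\la^S\le\nu$, the numerator of $\delta$ is at most
\[
\nu^4+\mu^2+2\mu\nu^2+3\nu^3+4\mu\nu+2\mu+3\nu^2+2\la^S.
\]
Comparing term by term gives $\delta\le\De_{\mathrm{simple}}$.

For $K\le C(c)$ it suffices to show that
\begin{equation}\label{target}
R_1+R_2+R_3+R_4\ge\tfrac12+\tfrac{16}3c+8c^2+12c^3+6c^4.
\end{equation}
The AM--GM inequality gives $4c^3+136c^5\ge46c^4$ and $3c+72c^4\ge16c^2$. Hence
\[
R_1^2\ge\tfrac32,\quad R_2^2\ge56c^4,\quad R_3^2\ge2(7c^3)^2+2(6c^4)^2,\quad
R_4^2\ge(4c)^2+(30c^3)^2.
\]
Thus $R_1\ge\frac65$, $R_2\ge7c^2$ and $R_3\ge7c^3+6c^4$. The Cauchy--Schwarz inequality
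with the unit vector $(\frac45,\frac35)$ gives $R_4\ge3c+18c^3$. So the left-hand side of
\eqref{target} exceeds the right-hand side by at least
\[
\tfrac7{10}-\tfrac73c-c^2+13c^3.
\]
This is nonnegative, because $c^2\le\frac14c+c^3$ and
$\frac7{20}+\frac7{20}+12c^3\ge3c$, again by AM--GM.\qed

\end{document}
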